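# Möbius disjointness of horocycle flows without the classification of joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bourgain, Sarnak and Ziegler that the Möbius function is disjoint from discrete horocycle flows on $\Gamma\backslash SL_2(\mathbb R)$. Averaging over primes of nearly equal size lets us replace Ratner's classification theorems, Margulis' commensurator theorem and the description of arithmetic lattices by two elementary arguments with quadratic polynomials.

## 1. Introduction

Sarnak's conjecture [Sa] predicts that the Möbius function $\mu(n)$ does not correlate with any sequence observed in a topological dynamical system of zero entropy. For rotations this goes back to Davenport [D], and for nilflows it is due to Green and Tao [G-T]. This note concerns horocycle flows, for which it was proved in [B-S-Z].

Let $G=SL_2(\mathbb R)$, let $\Gamma$ be any lattice in $G$, and let $m$ be the $G$-invariant probability measure on $X=\Gamma\backslash G$. Write $X^*$ for $X$ if it is compact and for its one point compactification otherwise. Put
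$$u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad u=u^1,\qquad U=\{u^t:t\in\mathbb R\}.$$
A *horocycle* is an orbit $xU$, and $x$ is *periodic* if $xu^t=x$ for some $t\ne0$.

**Theorem 1** ([B-S-Z]). *For every $x\in X$ and $f\in C(X^*)$,*
$$\sum_{n\le N}\mu(n)f(xu^n)=o(N).\tag{1.1}$$

**Note 1.** Besides textbook material such as the theorems of Birkhoff and Egorov, we use three classical facts. The original proof rests on them as well.

* **(F1)** For each $s\neq0$, $u^s$ acts ergodically on $(X,m)$ [Mo].
* **(F2)** If $x$ is not periodic, then $\frac1S\int_0^Sf(xu^t)\,dt\to\int f\,dm$ for all $f\in C(X^*)$ ([Fu] for compact $X$, [D-S] in general).
* **(F3)** $\sum_{n\le N}\mu(n)e^{2\pi i\alpha n}=o(N)$ for each real $\alpha$ [D].

The proof in [B-S-Z] uses a bilinear inequality to reduce (1.1) to the correlation of $f(xu^{pn})$ with $f(xu^{qn})$ for primes $p\neq q$. Kátai's argument [Ká] is a well known shortcut for this reduction. The deep part is the evaluation of the correlations. It uses Ratner's classification and equidistribution theorems [R1], [R2], then Margulis' theorem on commensurators, and then a case analysis of arithmetic lattices. The later treatment in [P] has the same ingredients, and the quantitative one for arithmetic lattices in [F-K-R] uses an effective form of Ratner's theorem.

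We do not evaluate any individual correlation. Call a finite set $A\subset\mathbb N$ a *$k$-cluster* if
$$|A|\ge k\quad\text{and}\quad\max A\le(1+1/k)\min A.$$
For a bounded sequence $F$ put
$$\varepsilon_k(F)=\sup_{A}\ \limsup_{M\to\infty}\ \frac1M\sum_{n\le M}\Big|\frac1{|A|}\sum_{a\in A}F(an)\Big|,\tag{1.2}$$
where $A$ runs over all $k$-clusters. These numbers are nonincreasing in $k$.

**Theorem 2.** *If $F:\mathbb N\to\mathbb C$ and $|F|\le1$, then for every $k\ge1$,*
$$\limsup_{N\to\infty}\frac1N\Big|\sum_{n\le N}\mu(n)F(n)\Big|\le\varepsilon_k(F)+\frac1k.\tag{1.3}$$

We prove this in Section 2. It then remains to show that, for nonperiodic $x$ and large $k$, the cloud of points $\{xu^{an}:a\in A\}$ is nearly equidistributed for most $n$. In Section 3 we show that two points of the cloud are seldom close to a common bounded piece of horocycle. In Section 4 we show that this already forces equidistribution. All lattices are treated at once.

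**Note 2.** The tools have well known sources. Theorem 2 combines the Turán–Kubilius argument of Daboussi and Kátai [Ká] with the narrow ranges of primes used in [B-S-Z]. Lemma 2 is a simple instance of the linearization method of Dani and Margulis [D-M], and we apply it to a limit of invariant measures in the manner of Mozes and Shah [M-S]. Lemma 3 is the shearing argument with which Ratner's theory begins ([R1], see also [WM]), and Corollary 4(ii) is a weak form of her finite fibre theorem. All of these are proved in full below. Our contribution is that, once one averages over clusters, they suffice.

## Section 2. Summing over clusters of primes

To prove Theorem 2, sort the primes into the intervals $[(1+1/k)^j,(1+1/k)^{j+1})$, $j\ge0$. The intervals containing fewer than $k$ primes contribute at most $k\sum_j(1+1/k)^{-j}<\infty$ to the divergent series $\sum1/p$. Hence there is a finite disjoint union $\mathcal P$ of $k$-clusters of primes for which
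$$L=\sum_{p\in\mathcal P}\frac1p$$
is as large as we wish. Fix $\mathcal P$ and let $N\to\infty$.

Let $\omega(n)$ be the number of $p\in\mathcal P$ dividing $n$. By the Chinese remainder theorem, the mean of $(\omega(n)-L)^2$ over $n\le N$ tends to $\sum_{p\in\mathcal P}p^{-1}(1-p^{-1})\le L$. Cauchy's inequality therefore gives
$$L\Big|\sum_{n\le N}\mu(n)F(n)\Big|\le\Big|\sum_{p\in\mathcal P}\ \sum_{n\le N/p}\mu(pn)F(pn)\Big|+\sqrt L\,N+o(N).\tag{2.1}$$

Replacing $\mu(pn)$ by $-\mu(n)$ affects only the terms with $p\mid n$, and costs at most $N\sum p^{-2}\le N$. For $p$ in the cluster $A$, shortening the range of $n$ to $n\le N/\max A$ removes at most $N/(kp)+1$ terms. In total this costs at most $LN/k+o(N)$. What remains of the double sum is bounded by
$$\sum_A\ \sum_{n\le N/\max A}\Big|\sum_{p\in A}F(pn)\Big|\le(\varepsilon_k(F)+o(1))\sum_A\frac{|A|\,N}{\max A}\le(\varepsilon_k(F)+o(1))LN.\tag{2.2}$$
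Thus the left side of (1.3) is at most $\varepsilon_k(F)+1/k+L^{-1}+L^{-1/2}$. Letting $L\to\infty$ proves the theorem. ∎

## Section 3. Two speeds on one horocycle

Fix a nonperiodic point $x$. Its stabilizer $\Gamma_x$ is a conjugate of $\Gamma$, and $\Gamma_x\cap U=\{e\}$. For $\theta>0$, the solutions $g\in G$ of $xu^{\theta t}=xu^tg$ are exactly the matrices
$$g_h(t)=u^{-t}hu^{\theta t},\qquad h\in\Gamma_x.\tag{3.1}$$
Their entries are polynomials in $t$ of degree at most 2.

**Lemma 1.** *There is $\theta_0>1$ such that no $g_h$ is constant if $\theta_0^{-1}\le\theta\le\theta_0$ and $\theta\ne1$.*

**Proof.** If $g_h$ is constant then $hu^\theta h^{-1}=u$, so $h$ is upper triangular and $h_{11}^2=1/\theta$. The upper triangular elements of $\Gamma_x$ form a group $\Delta$. It is abelian, because its commutators lie in $\Gamma_x\cap U$.

If $h_{11}^2=1$ for all $h\in\Delta$ we are done. Otherwise $\Delta$ centralizes an upper triangular matrix with distinct eigenvalues, so some element of $U$ conjugates $\Delta$ into the diagonal group. This conjugation leaves $h_{11}$ unchanged. As $\Delta$ is discrete, the values $h_{11}^2$ cannot accumulate at 1. ∎

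**Lemma 2.** *Let $C\subset X$ be a compact set of nonperiodic points, and let $B>0$, $R>1$. There is an open set $O\subset X\times X$ containing*
$$D(C,B)=\{(w,wu^s):w\in C,\ |s|<B\}$$
*such that, for each $\theta$ as in Lemma 1 and all sufficiently large $S$ (depending on $\theta$),*
$$\operatorname{meas}\{t\in[0,S]:(xu^t,xu^{\theta t})\in O\}\le\frac{12\,S}{\sqrt R}.\tag{3.2}$$

**Proof.** For $\eta>0$ define a norm on $2\times2$ matrices, and a compact subset of $G$, by
$$\|g\|=\max\Big(\frac{|g_{12}|}B,\frac{|g_{11}|}\eta,\frac{|g_{21}|}\eta,\frac{|g_{22}|}\eta\Big),\qquad\Omega=\{g\in G:\|g-e\|\le R\}.$$
Let $W$ be the open $\eta$-neighbourhood of $C$ in $X$.

If $\eta$ is small, then $g\mapsto wg$ is injective on $\Omega$ for every $w\in W$. Otherwise, letting $\eta\to0$, we find
$$w_jg_j=w_jg_j',\qquad g_j\ne g_j',\qquad w_j\to w\in C,\qquad g_j\to u^s,\qquad g'_j\to u^{s'}.$$
Since $w$ is nonperiodic, $s=s'$. Then $g_j'g_j^{-1}\neq e$ fixes $w_j$ and tends to $e$, contradicting the discreteness of $\Gamma$. Fix such an $\eta$ and put
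$$O=\{(w,wg):w\in W,\ g\in G,\ \|g-e\|<1\}.$$

Consider the pairs $(h,J)$, where $h\in\Gamma_x$ and the interval $J$ is a component of $\{t\in[0,S]:g_h(t)\in\Omega\}$. There are finitely many such pairs. Only finitely many $h=g_h(0)$ lie in $\Omega$, and each $g_h$ is unbounded by Lemma 1. So for large $S$ no $J$ is all of $[0,S]$, and every $J$ has an endpoint at which $\|g_h-e\|=R$.

It follows that the set $J'=\{t\in J:\|g_h(t)-e\|<1\}$ satisfies
$$|J'|\le6|J|/\sqrt R.\tag{3.3}$$
Indeed, if $|J'|>0$ then $J'$ contains three points at mutual distances at least $|J'|/3$. Lagrange interpolation of $g_h-e$ at these points gives $R\le3(3|J|/|J'|)^2$.

Choose a minimal subfamily of the pairs whose intervals have the same union as the whole family. Among three intervals with a common point, one lies in the union of the other two. Hence the chosen intervals have total length at most $2S$.

Now suppose that $t\in[0,S]$ and $(xu^t,xu^{\theta t})\in O$. Then $xu^t\in W$, and $\|g_{h_0}(t)-e\|<1$ for some $h_0$. In particular $t\in J$ for some chosen pair $(h,J)$. Since $xu^tg_h(t)=xu^tg_{h_0}(t)$, injectivity on $\Omega$ gives $h=h_0$, so $t\in J'$. Summing (3.3) over the chosen pairs proves (3.2). ∎

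## Section 4. Shearing and Möbius disjointness

The group $G\times G$ acts continuously on the compact metrizable space $Y=X^*\times X^*$, where $G$ fixes the point at infinity. Limits of measures are weak limits.

Given $a,b>0$, put $v^t=(u^{at},u^{bt})$ and $v=v^1$. An *$(a,b)$-joining* is a $v$-invariant probability measure on $Y$ with both marginals equal to $m$. Call a compact set $K\subset X\times X$ *uniform* if there are probability measures $\lambda_z$, $z\in K$, such that for each $\varphi\in C(Y)$
$$\frac1N\sum_{n\le N}\varphi(zv^n)\to\int\varphi\,d\lambda_z\quad\text{uniformly for }z\in K.\tag{4.1}$$
The measures $\lambda_z$ are then $v$-invariant and depend continuously on $z\in K$.

**Lemma 3.** *Let $K$ be uniform. Suppose that $z\in K$ and $zg_j\in K$, where $g_j\to e$ in $G\times G$ and $g_j\notin U\times U$. Then $\lambda_z$ is invariant under all values of a nonconstant continuous curve $Q$ in $U\times U$ with $Q(0)=e$. If the first component of every $g_j$ is $e$, then so is that of $Q$.*

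**Proof.** The centralizer of $v$ is $(\pm U)\times(\pm U)$, so for large $j$ the element $g_j$ does not commute with $v$. Hence
$$P_j(t)=v^{-t}g_jv^t$$
is a nonconstant polynomial of degree at most 2. Fix a norm on pairs of matrices, and let $N_j$ be the least $t>0$ with $\|P_j(t)-e\|=1$. Since $g_j\to e$, we have $N_j\to\infty$.

The polynomials $Q_j(r)=P_j(rN_j)$ are uniformly bounded on $[0,1]$. Along a subsequence their coefficients converge to those of a polynomial $Q:\mathbb R\to G\times G$, with $Q(0)=e$ and $Q(1)\ne e$. Passing to the limit in
$$v^{-1}Q_j(r)v=Q_j(r+1/N_j)$$
shows that $Q(r)$ commutes with $v$. By continuity, $Q(r)\in U\times U$.

Fix $r\ge0$, $\delta>0$ and $\varphi\in C(Y)$. We have
$$\varphi(zg_jv^n)=\varphi\big(zv^nQ_j(n/N_j)\big).\tag{4.2}$$
Average this over the integers $rN_j<n\le(r+\delta)N_j$. By (4.1) and the continuity of $\lambda_z$, the average of the left side tends to $\int\varphi\,d\lambda_z$.

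On the right, replacing $Q_j(n/N_j)$ by $Q(r)$ makes an error which, by uniform continuity, tends to 0 as $j\to\infty$ and then $\delta\to0$. After this replacement the average tends to $\int\varphi(yQ(r))\,d\lambda_z(y)$, again by (4.1). So the curve $Q(r)$, $r\ge0$, preserves $\lambda_z$. The last assertion is clear from the construction. ∎

Call a Borel set $E\subset X\times X$ *thin* if each slice $E_w=\{w':(w,w')\in E\}$ is contained in countably many horocycles.

**Corollary 4.** *Let $\lambda$ be an $(a,b)$-joining.*

*(i) $\lambda$ is invariant under $v^t$ for all real $t$.*

*(ii) If $\lambda(E)=0$ for every thin set $E$, then $\lambda=m\times m$.*

**Proof.** By the theorems of Birkhoff and Egorov, countably many uniform sets $K$ cover $\lambda$-almost all of $Y$, and $\lambda=\int\lambda_z\,d\lambda(z)$. By (F1) we may choose them so that each $\lambda_z$ has marginals $m$. We first note that
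$$\text{if $(e,u^s)$ or $(u^s,e)$ preserves $\lambda_z$ for some $s\ne0$, then $\lambda_z=m\times m$.}\tag{4.3}$$
In the first case, the integral $\int\varphi(w)\psi(w')\,d\lambda_z$ is unchanged when $\psi$ is replaced by its ergodic averages under $u^s$. By (F1) these tend to $\int\psi\,dm$ in $L^2(m)$. The second case is symmetric.

(i) Consider the points $z\in K$ having a neighbourhood that meets $K$ only inside $z(U\times U)$. By second countability they lie in countably many $U\times U$-orbits. Each orbit is $\lambda$-null, since it projects to a single horocycle. So Lemma 3 applies at almost every $z$.

For such $z$, the closed subgroup
$$H=\{(s,t)\in\mathbb R^2:(u^s,u^t)\text{ preserves }\lambda_z\}$$
is not discrete, and therefore contains a line $\ell$ through the origin. It also contains $(a,b)$. If $(a,b)\in\ell$, then every $v^t$ preserves $\lambda_z$. If not, the line $(a,b)+\ell\subset H$ meets a coordinate axis away from the origin. Then $\lambda_z=m\times m$ by (4.3), and again every $v^t$ preserves it. Integrating over $z$ gives (i).

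(ii) Let $E$ be the union over the sets $K$ of $\{z\in K:\lambda_z\ne m\times m\}$. This is a Borel set. Suppose that $(w,w')\in K\cap E$. By (4.3) and the last assertion of Lemma 3, some neighbourhood of $w'$ meets the slice $K_w$ only inside $w'U$. By second countability $E$ is thin. So $\lambda(E)=0$, and $\lambda=m\times m$. ∎

**Proposition 5.** *Let $x$ be nonperiodic, let $f\in C(X^*)$ satisfy $\int f\,dm=0$, and put $F(n)=f(xu^n)$. Then $\varepsilon_k(F)\to0$ as $k\to\infty$.*

**Proof.** Suppose not. Then there are $\varepsilon>0$ and, for every $k$, a $k$-cluster $A_k$ for which the upper limit in (1.2) exceeds $\varepsilon$. Regard the clouds
$$\sigma_{k,n}=\frac1{|A_k|}\sum_{a\in A_k}\delta_{xu^{an}}$$
as points of the compact metrizable space of probability measures on $X^*$. For each $k$ choose a sequence $M\to\infty$ which realizes that upper limit, and along which the limits
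$$\Pi_k=\lim\frac1M\sum_{n\le M}\delta_{\sigma_{k,n}},\qquad\lambda^k_{a,b}=\lim\frac1M\sum_{n\le M}\delta_{(xu^{an},\,xu^{bn})}\quad(a,b\in A_k)$$
exist. Pass to a subsequence of $k$ along which $\Pi_k\to\Pi$. Then
$$\int\Big|\int f\,d\sigma\Big|\,d\Pi(\sigma)\ge\varepsilon,\tag{4.4}$$
and
$$\rho:=\int\sigma\times\sigma\,d\Pi(\sigma)=\lim_k\frac1{|A_k|^2}\sum_{a,b\in A_k}\lambda^k_{a,b}.\tag{4.5}$$
We will apply Corollary 4(ii) to $\rho$.

*The measure $\rho$ is a $(1,1)$-joining.* The first marginal $\kappa$ of $\lambda^k_{a,b}$ is $u^a$-invariant, and so are its translates $\kappa u^t$. By (F2),
$$\frac1a\int_0^a\kappa u^t\,dt=m.$$
Since $m$ is ergodic for $u^a$, we get $\kappa u^t=m$ for almost every $t\in[0,a]$, and so $\kappa=m$. The same holds for the second marginal. Thus $\lambda^k_{a,b}$ is an $(a,b)$-joining, and $\rho$ has marginals $m$.

By Corollary 4(i), $\lambda^k_{a,b}$ is invariant under $(u,u^{b/a})$. As $|b/a-1|\le1/k$, the limit $\rho$ is invariant under $(u,u)$.

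*The measure $\rho$ vanishes on $D=\{(w,wu^s):w\in X,\ s\in\mathbb R\}$.* By Corollary 4(i) again,
$$\lambda^k_{a,b}=\int_0^1\lambda^k_{a,b}\,v^t\,dt=\lim\frac1M\int_0^M\delta_{(xu^{at},\,xu^{bt})}\,dt.$$
Let $C,B,R,O$ be as in Lemma 2. For $k$ large and $a\ne b$, that lemma applies with $\theta=b/a$. Since $O$ is open, it gives $\lambda^k_{a,b}(O)\le12/\sqrt R$. The terms with $a=b$ have total weight at most $1/k$ in (4.5). Using once more that $O$ is open, we obtain
$$\rho(D(C,B))\le\rho(O)\le12/\sqrt R.$$
As $R$ is arbitrary, $\rho(D(C,B))=0$. By (F1) almost every orbit is dense, and hence nonperiodic, so $m(C)$ can be taken arbitrarily close to 1. The first marginal of $\rho$ is $m$ and $B$ is arbitrary. Therefore $\rho(D)=0$.

*The measure $\rho$ vanishes on thin sets.* By (4.5), $(\sigma\times\sigma)(D)=0$ for $\Pi$-almost every $\sigma$. Since $wU\times wU\subset D$, such a $\sigma$ gives no mass to any horocycle $wU$. If $E$ is thin, Fubini's theorem then gives $(\sigma\times\sigma)(E)=0$. Hence $\rho(E)=0$.

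Corollary 4(ii) now shows that $\rho=m\times m$. Consequently
$$\int\Big|\int f\,d\sigma\Big|^2d\Pi(\sigma)=\int f(w)\overline{f(w')}\,d\rho(w,w')=\Big|\int f\,dm\Big|^2=0,$$
which contradicts (4.4). ∎

**Proof of Theorem 1.** If $x$ is periodic, then $t\mapsto f(xu^t)$ is a continuous periodic function. It is a uniform limit of trigonometric polynomials, and (1.1) follows from (F3).

If $x$ is nonperiodic, (F3) with $\alpha=0$ lets us subtract a constant from $f$. After scaling we may assume that $\int f\,dm=0$ and $|f|\le1$. Then (1.1) follows from Theorem 2 and Proposition 5 on letting $k\to\infty$. ∎

## Section 5. Further comments

Like the original proof, this one gives no rate in (1.1). It also does not identify the individual correlations, which [B-S-Z] does. It does extend in two directions with little change.

First, for $F$ as in Proposition 5, $\mu$ may be replaced by any multiplicative $\nu$ with $|\nu|\le1$. Cut the unit disc into finitely many pieces of diameter at most $1/k$. In Section 2, form the clusters from primes which lie in the same interval and have $\nu(p)$ in the same piece. Replacing $\nu(p)$ by a constant on each cluster adds only $1/k$ to the bound (1.3).

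Second, if $X$ is compact then (1.1) holds uniformly in $x$. This was recorded as an open question in [K-L-U]; for arithmetic $\Gamma$, compare the effective estimates in [F-K-R]. To prove it, insert $\sup_x$ after the upper limits in (1.2) and (1.3). Section 2 is unchanged, and in Proposition 5 the point $x$ now depends on $k$ and $M$. No point is periodic, and (F2) is uniform in $x$ by unique ergodicity [Fu], so the marginals are still $m$. The set $O$ does not depend on $x$. It remains to check that $\theta_0$ and the lower bound on $S$ in Lemma 2 can be chosen independently of $x$.

If $g_h$ is constant, then $h^2$ is conjugate to $\operatorname{diag}(\theta^{-1},\theta)$, and so this matrix fixes a point of $X$. On a compact quotient that is impossible for $\theta\ne1$ close to 1, which gives a uniform $\theta_0$. Now fix such a $\theta$, and suppose that $g_{h_j}([0,S_j])\subset\Omega$ with $h_j\in\Gamma_{x_j}$ and $S_j\to\infty$. A limit point $(x,h)$ of $(x_j,h_j)\in X\times\Omega$ has $h\in\Gamma_x$ and $g_h$ bounded on $[0,\infty)$. Then $g_h$ is constant, a contradiction. So for large $S$ no interval $J$ equals $[0,S]$, whatever the point $x$, and this is all that Lemma 2 required of $S$.
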